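\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\mathbf e}
\newcommand{\Ga}{\Gamma}
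\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\title{\bf Components and Closures of Symplectic Leaves\\ in Complex Reductive Poisson--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yakimov classified the symplectic leaves of the Belavin--Drinfeld Poisson structures on a complex reductive group $G$ up to translation by a discrete subgroup. We classify the leaves of $G$ itself, for every connected $G$ and for the larger class of structures defined by two $r$-matrices. For trivial Belavin--Drinfeld triples, and in particular for the standard structure, we also determine the topology of the space of leaves.
\end{abstract}

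\setcounter{section}{-1}
\section{Introduction}

The symplectic leaves of a Poisson--Lie group $G$ carry its Hamiltonian dynamics and serve as a model for the primitive ideals of its quantization. By a theorem of Semenov-Tian-Shansky \cite{STS}, they are the connected components of the intersections of $G$ with the double cosets of the dual group $G^r$ in the double. A classification thus has two steps. One has to list the double cosets, and then to split each intersection into components.

For complex reductive groups and the $r$-matrices of Belavin and Drinfeld \cite{BD}, the first step is due to Yakimov \cite{Y}. He showed that the double cosets correspond to the leaves of $G/\Sigma$, where $\Sigma=G\cap G^r$, and classified them when the derived group of $G$ is simply connected. The leaves of $G$ appear in \cite{Y} as coverings of those of $G/\Sigma$, and the number of them over a given leaf is left open. Lu and Yakimov \cite{LY1,LY2,LY3} later treated a wider class of double cosets, found the closure relations among the finitely many strata into which these are grouped, and computed the ranks of related Poisson structures. The second step was carried out by Kogan and Zelevinsky \cite{KZ} for the standard structure on a simply connected semisimple group, by means of toric charts on double Bruhat cells. This sharpened the description in \cite{HL}; for the twists of the standard structure see \cite{HLT}. We know of no such result for a nontrivial Belavin--Drinfeld triple.

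Our purpose is to carry out the second step in general. The group $G$ may have any center and fundamental group, and $G^r$ need not be algebraic or closed. We also allow the structures $r^L-(r')^R$ built from two $r$-matrices, which occur in the theory of cluster algebras \cite{GSV,LV}. The Poisson--Lie case is $r'=r$.

Here is an outline of the answer. A double coset is given by a pair $v$ of Weyl group elements, a twisted conjugacy class $\cC$ in a semisimple group, and a parameter in a vector space. The triple $(\Ga_1,\Ga_2,\tau)$ divides the simple roots into strings $\al,\tau\al,\tau^2\al,\dots$, and we attach to $(v,\cC)$ an explicit set $J$ of strings. The main result, Theorem~\ref{main}, says that the leaves in the double coset are permuted simply transitively by an explicit quotient $\Pi(v,\cC)$ of the cocharacter lattice, whose definition involves $J$. If $G$ is semisimple and simply connected and $J$ is empty, there is exactly one leaf. For the standard structure we recover the number $2^{|J|}$ of \cite{KZ}. For the Cremmer--Gervais structure on $SL(n+1)$ every intersection of positive dimension turns out to be connected.

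The proof does not use coordinates. The group $G^r$ has an open orbit on $G$, whose complement has one irreducible component for each string. The components of an intersection are governed by the monodromy around these divisors. By transversality, all that matters about a divisor is whether the double coset reaches it, and this is decided by computing the stabilizer of one linear operator.

Once the leaves are known as a set, one can ask for their closures. This is finer than the question answered in \cite{LY2}. Even for the standard structure we know of an answer only in low rank \cite{F}; the compact form was treated by Neshveyev and Tuset \cite{NT}. For every $G$ and all $r$-matrices with trivial triples, Theorem~\ref{topology} describes the topology of the space of leaves in terms of cones of coroots attached to Bruhat intervals. It follows from a description of the topology of $N_+\backslash G/N_+$. For nontrivial triples we do not determine the closures of individual leaves.

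Sections 1 and 2 recall known facts and adapt the theorem of Lu and Yakimov to our groups. Section 3 studies the open orbit. Section 4 contains the classification and examples, and Section 5 deals with closures.

Orbits of Lie groups always carry their topology as homogeneous spaces. Closures and limits refer to the classical topology. In any complex Lie group we write $\e(h)=\exp(2\pi i h)$.

\section{Belavin--Drinfeld Poisson structures}

\subsection{Notation}
Let $G$ be a connected complex reductive algebraic group with Lie algebra $\g$. Fix opposite Borel subgroups $B_\pm=HN_\pm$ and Chevalley generators. Denote by $\Delta_+$, $\Ga$, $\rho$ and $W$ the positive roots, the simple roots, the half sum of $\Delta_+$, and the Weyl group. Let $\La\subset\h$ be the kernel of $\e:\h\to H$.

A subset $A\subset\Ga$ determines a Levi subgroup $L_A$ and parabolic subgroups $P_A^\pm\supset B_\pm$, whose Lie algebras have nilradicals $\n_A^\pm$. Write $Q_A$ for the coroot lattice of $L_A$, $W_A$ for its Weyl group, and $w_A$ for the longest element of $W_A$. Put $w_0=w_\Ga$. Let $\m_A$ be the derived algebra of $\mathrm{Lie}(L_A)$, and let $M_A\subset M_\Ga$ be the simply connected group with Lie algebra $\m_A$. We use the same symbol for an element of $M_\Ga$ and its image in $G$.

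For $\al\in\Ga$ let $\bar s_\al$ and $y_\al(z)$ be the images of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$
under the root homomorphism $SL(2)\to M_\Ga$. The products of the $\bar s_\al$, respectively of the $\bar s_\al^{-1}$, along a reduced word of $w$ are denoted by $\bar w$ and $\bar{\bar w}$. For $v=(v_1,v_2)\in W^2$ put $\dot v=(\bar v_1,\bar{\bar v}_2)$. Finally, $D=G\times G$, and $d$ denotes diagonal embeddings.

\subsection{The dual group}
Let $r\in\g\otimes\g$ be a solution of the classical Yang--Baxter equation with $r+r_{21}$ invariant and nondegenerate. For $\xi\in\g^*$ put $r_+\xi=(\xi\otimes1)r$ and $r_-\xi=-(1\otimes\xi)r$. The pairs $(r_+\xi,r_-\xi)$ form a subalgebra $\g^r\subset\g\oplus\g$ complementary to $d(\g)$.

A Belavin--Drinfeld triple is an isometry $\tau:\Ga_1\to\Ga_2$ between subsets of $\Ga$ which has no periodic points. We consider the $r$-matrices on the list of \cite{BD}. For them (see \cite[Sections 2.1 and 3.1]{Y})
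\begin{equation}\label{gr}
\g^r=(\n^+_{\Ga_1}\oplus\n^-_{\Ga_2})+\{(y,\theta y)\mid y\in\m_{\Ga_1}\}+\ft .
\end{equation}
Here $\theta:\m_{\Ga_1}\to\m_{\Ga_2}$ is an isomorphism inducing $\tau$. The space $\ft=\g^r\cap\h^2$ is a complement to $d(\h)$ in $\h^2$, and
\[
\{(\al^\vee,\tau\al^\vee)\mid\al\in\Ga_1\}\subset\ft\subset
\hat\ft:=\{(h_1,h_2)\mid \al(h_1)=(\tau\al)(h_2)\text{ for }\al\in\Ga_1\}.
\]
The characters $\al-\tau\al$ are linearly independent. After conjugating $r$ by an element of $H$, we may therefore assume that $\theta$ respects the Chevalley generators. For $\eta\in\h$ let $(\eta_+,\eta_-)$ be the element of $\ft$ with $\eta_+-\eta_-=\eta$.

Let $R$ be the simply connected group with Lie algebra $\g^r$. Its image in $D$ is the dual group $G^r$. By \eqref{gr}, $R$ is the semidirect product of a unipotent group and $M_{\Ga_1}\times\ft_0$, where $\ft_0$ is the part of $\ft$ that centralizes $L_{\Ga_1}\times L_{\Ga_2}$. Since Levi subgroups of $M_{\Ga_1}$ are connected, we obtain:

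\begin{lemma}\label{levi}
For $I\subset\Ga_1$ the preimage of $L_I\times L_{\tau I}$ in $R$ is connected. The preimage of $H\times H$ is $\e(\ft)$, and the kernel of $\e:\ft\to R$ is the lattice spanned by the $(\al^\vee,\tau\al^\vee)$, $\al\in\Ga_1$.
\end{lemma}

\subsection{Leaves and double cosets}
Let $r'$ be a second such $r$-matrix, with $r'+r'_{21}=r+r_{21}$. All objects attached to it carry a prime. We equip $G$ with the Poisson structure
\[
\pi=r^L-(r')^R ,
\]
the difference of a left and a right invariant tensor field. Conjugating $r$ or $r'$ only changes $\pi$ by a translation, so we may normalize both as above.

The group $E=R'\times R$ acts on $D$ by $(a,b)x=axb^{-1}$. Its orbits will be called \emph{double cosets}. The group $D$ acts on $G$ from the right by $g\cdot x=x_2^{-1}gx_1$. Put
\[
\mu:D\to G,\qquad \mu(x)=e\cdot x=x_2^{-1}x_1 .
\]
Then $\mu^{-1}(e)=d(G)$. The following is a form of the theorem of \cite{STS}.

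\begin{lemma}\label{sts}
The restriction of $\mu$ to a double coset $\cO$ is a submersion. The symplectic leaves of $(G,\pi)$ are the connected components of the fibers over $e$ of these submersions.
\end{lemma}

\begin{proof}
We have $\mu(ax)=\mu(a)\cdot x$, and $\mu:R'\to G$ is a local diffeomorphism. This gives the first claim. Put $r''=\Ad_g^{-1}r'$. After left translation, the tangent space to $\cO$ at $d(g)$ consists of the vectors $(r_+\xi-r''_+\zeta,\;r_-\xi-r''_-\zeta)$. Since $r_+-r_-=r''_+-r''_-$ is bijective, such a vector is diagonal exactly when $\xi=\zeta$. The tangent space to the fiber is thus the image of $r_+-r''_+$, which is the image of $\pi(g)$. So the components of the fibers partition each leaf into open subsets, and the claim follows.
\end{proof}

\section{Double cosets}

\subsection{The theorem of Lu and Yakimov}
Let $\Delta^\flat$ be the positive system formed by the positive roots of $L_{\Ga_2}$ and the roots of $\n^-_{\Ga_2}$. Set
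\[
\cV=\{(v_1,v_2)\in W^2\mid v_1(\Ga_1)\subset\Delta_+,\ v_2^{-1}(\Ga'_2)\subset\Delta^\flat\}.
\]
For $v\in\cV$ let $I=I_v$ be the largest subset of $\Ga_1$ such that $v_1I\subset\Ga_1'$ and $\tau'v_1I=v_2\tau I$. Put $D_v=L_I\times L_{\tau I}$ and
\[
\delta(v)=\#\{\text{roots $\beta$ of }\n^+_{\Ga_1}\mid v_1\beta\in\Delta_+\}
+\#\{\text{roots $\beta$ of }\n^-_{\Ga'_2}\mid v_2^{-1}\beta\in\Delta^\flat\}.
\]
The group $\hat R=G^r\,(Z(L_{\Ga_1})\times Z(L_{\Ga_2}))$ is algebraic. It consists of the pairs in $P^+_{\Ga_1}\times P^-_{\Ga_2}$ whose images in the adjoint groups of the Levi factors correspond under $\theta$. Let
\[
\hat E=\hat R'\times\hat R,\qquad
\hat E_v=(\hat R'\cap\dot vD_v\dot v^{-1})\times(\hat R\cap D_v).
\]

\begin{theorem}[Lu--Yakimov]\label{ly}
Each $\hat E$-orbit in $D$ meets $\dot vD_v$ for exactly one $v\in\cV$. For $x\in\dot vD_v$, the set of elements of $\hat E$ that map $x$ into $\dot vD_v$ is $\hat E_vU_x$. Here $U_x$ is a unipotent group of dimension $\delta(v)$ which fixes $x$ and meets $\hat E_v$ trivially.
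\end{theorem}

This is proved in \cite{LY1} and restated in \cite[Theorem 3.1 and Proposition 3.4]{LY2}. In those papers all parabolic subgroups contain $B_+$. To pass to that setting, conjugate the second components of $\hat R$ and $\hat R'$ by representatives of $u=w_0w_{\Ga_2}$ and $u'=w_0w_{\Ga_2'}$. Then $\Delta^\flat$ becomes $\Delta_+$, and $v_2$ becomes $u'v_2u^{-1}$.

\subsection{Parameters and loops}
Fix $v\in\cV$. The group $M_I$ has the automorphism
\[
\vartheta=\Ad_{\dot v_1}^{-1}(\theta')^{-1}\Ad_{\dot v_2}\theta .
\]
A \emph{twisted class} is an orbit of the action $m\mapsto\vartheta(k)mk^{-1}$ of $M_I$ on itself. Let $\fc_v\subset\h^2$ be the center of $\mathrm{Lie}(D_v)$, and put
\[
\fa_v=(\ft\cap\fc_v)+(v^{-1}\ft'\cap\fc_v),\qquad
\cP_v=\{\text{twisted classes in }M_I\}\times\fc_v/\fa_v .
\]
Write $\nu\in\La^2$ as $(\nu_1^s,\nu_2^s)+\nu^c$, with $\nu_1^s\in\m_I$, $\nu_2^s\in\m_{\tau I}$ and $\nu^c\in\fc_v$. The element $z_\nu=\e(\nu_1^s-\theta^{-1}\nu_2^s)$ is central in $M_I$, and $\La^2$ acts on $\cP_v$ by
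\begin{equation}\label{deck}
\nu\,(\cC,h)=(z_\nu\cC,\;h+\nu^c).
\end{equation}
Denote by $\cO(v,\cC,h)$ the double coset of
\begin{equation}\label{point}
x=\dot v\,(m,e)\,\e(h),\qquad m\in\cC .
\end{equation}
Part 1 of the next proposition is a version, for arbitrary $G$, of the classification and dimension formula of \cite{Y}; compare also \cite{LY3}.

\begin{proposition}\label{cosets}
1. The double cosets $\cO=\cO(v,\cC,h)$ are in bijection with $\bigsqcup_{v\in\cV}\cP_v/\La^2$, every double coset has this form, and
\begin{equation}\label{codim}
\codim\cO=\delta(v)+\dim M_I-\dim\cC+\dim(\fc_v/\fa_v).
\end{equation}

2. The set $\cO_v=\cO\cap\dot vD_v$ is an orbit of a connected subgroup of $E$, and $\pi_1(\cO_v)\to\pi_1(\cO)$ is surjective.

3. The image of $\pi_1(\cO_v)$ in $\pi_1(\dot vD_v)=\La^2/(Q_I\oplus Q_{\tau I})$ is the stabilizer of $(\cC,h)$.
\end{proposition}

\begin{proof}
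The preimage $E_v$ of $\hat E_v$ in $E$ is connected, by Lemma~\ref{levi}. The group $\hat E$ is the product of the image of $E$ and $\hat E_v$, so each double coset meets exactly one set $\dot vD_v$. Nilpotent elements of $\mathrm{Lie}(\hat E)$ belong to $\mathrm{Lie}(E)$. Hence $U_x$ is the image of a connected subgroup $\tilde U_x\subset E$. Theorem~\ref{ly} now gives
\[
\cO_v=E_vx,\qquad \mathrm{Stab}_E(x)=\mathrm{Stab}_{E_v}(x)\,\tilde U_x .
\]
Every component of $\mathrm{Stab}_E(x)$ therefore meets the connected group $E_v$. As $E$ is simply connected, this proves part 2. Since $\dim E=\dim D$ and $\dim E_v=\dim D_v$, it also shows that $\codim\cO=\delta(v)+\dim D_v-\dim\cO_v$.

Identify $\dot vD_v$ with $D_v$, whose universal cover is $M_I\times M_{\tau I}\times\fc_v$. The lifted action of the universal cover of $E_v$ is generated by left multiplication by $(\vartheta k,\theta k)$, right multiplication by $(k,\theta k)$, where $k\in M_I$, and translation by $\fa_v$. Its orbits are classified by $\cP_v$: the invariants of $(m_1,m_2,h)$ are the twisted class of $m_1\theta^{-1}(m_2)^{-1}$ and the coset of $h$. The deck transformation attached to $\nu$ is multiplication by $(\e(\nu_1^s),\e(\nu_2^s),\nu^c)$, and it acts on $\cP_v$ by \eqref{deck}. Parts 1 and 3 follow by covering space theory.
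\end{proof}

\section{The open orbit of the dual group}

Let $\Omega=e\cdot R\subset G$. The points $g$ at which the infinitesimal action $\g^r\to T_gG$ is bijective form the nonvanishing locus of a determinant $\Phi(g)$, which depends only on $\Ad_g$. This locus is connected, contains $e$, and is a union of open orbits. Hence it equals $\Omega$.

\subsection{The boundary divisors}
A \emph{string} is a class of the equivalence relation on $\Ga$ generated by $\al\sim\tau\al$. For a string $\sg$ let $\omega_\sg$ be the sum of the fundamental weights $\omega_\al$, $\al\in\sg$.

Let $V$ be the irreducible $M_\Ga$-module with highest weight $\la$. For $i=1,2$ let $V_i$ be the $\m_{\Ga_i}$-submodule generated by a highest weight vector. Then $V_1$ is the space of $\n^+_{\Ga_1}$-invariants, and $V=V_2\oplus\n^-_{\Ga_2}V$. Consider the following conditions on an operator $\Theta$ on $V$:
\begin{equation}\label{Theta}
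\n^+_{\Ga_1}\Theta=0,\qquad \Theta\,\n^-_{\Ga_2}=0,\qquad
y\,\Theta=\Theta\,\theta(y)\quad(y\in\m_{\Ga_1}).
\end{equation}
By Schur's lemma, a nonzero solution exists exactly when $\la$ is a nonnegative integral combination of the $\omega_\sg$. It is then unique up to a scalar and maps $V_2$ isomorphically onto $V_1$. Let $\Theta_\la$ be the solution that fixes the highest weight vectors, and put
\[
f_\la(g)=\tr(g\,\Theta_\la),\qquad g\in M_\Ga .
\]
The operator $\Theta_\la$ sends the weight $\la-\tau\beta$ to the weight $\la-\beta$, for $\beta\in\Z_{\ge0}\Ga_1$, and kills all other weight spaces. Since $\tau$ has no periodic points,
\begin{equation}\label{power}
\Theta_\la^k\text{ is the projection onto the highest weight space for }k\gg0,
\end{equation}
and $f_\la(t)=t^\la$ on the maximal torus. For $\la=\omega_\sg$ we write $\Theta_\sg$ and $f_\sg$. The center of $M_\Ga$ rescales $f_\sg$, so $f_\sg$ defines a hypersurface in the adjoint group. Let $Y_\sg$ be its preimage in $G$.

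\begin{proposition}\label{boundary}
The functions $f_\sg$ are irreducible, and the $Y_\sg$ are the irreducible components of $G\setminus\Omega$.
\end{proposition}

\begin{proof}
The group $R$ acts on $M_\Ga$ through the projection $\g\to\m_\Ga$, and the orbit of $e$ is open. A semi-invariant function is therefore determined up to a scalar by its character. So it has a single Peter--Weyl component, $g\mapsto\tr(g\Theta)$. The character vanishes on the first two summands of \eqref{gr}, so $\Theta$ satisfies \eqref{Theta}. Thus every semi-invariant is a multiple of some $f_\la$. Conversely, each $f_\la$ is a semi-invariant, by the uniqueness of $\Theta_\la$. Restriction to the torus now shows that $f_\la f_{\la'}=f_{\la+\la'}$.

The ring $\C[M_\Ga]$ is factorial, its units are constant, and $R$ is connected. Hence, if a nonzero function has an $R$-stable zero set, its irreducible factors are semi-invariants. It follows that the $f_\sg$ are irreducible and that $\Phi$ is a multiple of a monomial in them. Finally, $Y_\sg$ is $R$-stable and does not contain $e$, so it does not meet $\Omega$. It is irreducible, being the image of $\{f_\sg=0\}\times Z(G)^\circ$.
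\end{proof}

\subsection{Fundamental groups}
For a set $J$ of strings put $\Omega_J=G\setminus\bigcup_{\sg\in J}Y_\sg$. Let $Q(J)\subset\La$ be the lattice spanned by the $\al^\vee-\tau\al^\vee$ for $\al\in\Ga_1$, and by the $\al^\vee$ for those $\al\in\Ga$ that lie in no string of $J$.

\begin{proposition}\label{pi1}
The inclusion $H\subset\Omega_J$ induces an isomorphism $\La/Q(J)\cong\pi_1(\Omega_J)$.
\end{proposition}

\begin{proof}
We have $H=e\cdot\e(\ft)\subset\Omega$. Consider first the set $J_0$ of all strings, for which $\Omega_{J_0}=\Omega$. The orbit map $R\to\Omega$ is the universal covering. If $b\in R$ fixes $e$, then its image in $D$ has the form $d(g)$, and conjugation by $g$ preserves the line $\C\Theta_\rho$. By \eqref{power}, $g$ preserves the highest weight line and the sum of the other weight spaces. As $\rho$ is regular, $g\in B_+\cap B_-=H$. (This is a short proof of the inclusion $\Sigma\subset H$ from \cite{Y}.) By Lemma~\ref{levi}, the stabilizer of $e$ consists of the elements $\e(\eta_+,\eta_-)$, $\eta\in\La$, and is isomorphic to $\La/Q(J_0)$. This proves the claim for $J_0$.

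In general $\pi_1(\Omega_J)$ is the quotient of $\pi_1(\Omega)$ by small loops around general points of the $Y_\sg$, $\sg\notin J$. Such a loop lies in the kernel $Q_\Ga/Q(J_0)$ of $\pi_1(\Omega)\to\pi_1(G)$. Loops in this kernel lift to the universal cover of $G$, where all the functions $f_{\sg}$ are defined and have winding numbers. On the class of $\eta\in Q_\Ga$ these numbers are $\omega_\sg(\eta)$, and they determine the class. Since $f_\sg$ vanishes to first order on $Y_\sg$, the loop around $Y_\sg$ is the class of $\al^\vee$, for any $\al\in\sg$.
\end{proof}

\subsection{Double cosets that avoid a divisor}
Let $\sg$ be a string and $i=1,2$. Denote by $\Ga_i^\sg$ the union of the connected components of the Dynkin diagram of $\Ga_i$ that meet $\sg$. Then $\tau\Ga_1^\sg=\Ga_2^\sg$. Put
\[
\Upsilon_i^\sg=\{\al\in\Ga\setminus\sg\mid\al\perp\Ga_i^\sg\},\qquad
A_i^\sg=\Ga_i^\sg\sqcup\Upsilon_i^\sg\supset\Ga_i .
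\]
The groups $P^+_{A_1^\sg}$ and $P^-_{A_2^\sg}$ project onto the adjoint groups of $\m_{\Ga_1^\sg}$ and $\m_{\Ga_2^\sg}$. Let $R_\sg\subset P^+_{A_1^\sg}\times P^-_{A_2^\sg}$ be the group of pairs whose projections correspond under $\theta$.

Call $\sg$ \emph{common} if it is also a string of $\tau'$, the two triples give the same set $\Ga_1^\sg$, and $\tau=\tau'$ on this set. If $\tau=\tau'$, every string is common.

\begin{proposition}\label{avoid}
Let $\cO$ be the double coset of $x\in D$. Then $\mu(\cO)\cap Y_\sg=\emptyset$ if and only if $\sg$ is common and $x\in R_\sg$.
\end{proposition}

\begin{proof}
We have $\mu(\cO)=\Omega'\cdot xR$, and $Y_\sg$ is $R$-stable. So the condition says that the hypersurface $Y_\sg\cdot x^{-1}$ misses $\Omega'$, that is, it equals $Y'_{\sg'}$ for some string $\sg'$ of $\tau'$. Its equation is $\tr(g\,x_1\Theta_\sg x_2^{-1})=0$, where $G$ acts projectively on $V$. By Proposition~\ref{boundary} and the Peter--Weyl theorem, the condition holds exactly when $\sg$ is a string of $\tau'$ and
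\begin{equation}\label{transport}
x_1\Theta_\sg x_2^{-1}\in\C^*\Theta'_\sg .
\end{equation}

We compute the stabilizer of the image $V_1$ of $\Theta_\sg$. It contains $B_+$, so it is a standard parabolic subgroup. The algebra $\m_{\Ga_1^\sg}$ acts faithfully and irreducibly on $V_1$, and the differences of the weights of $V_1$ have the same span as $\Ga_1^\sg$. Let $\al\in\Ga\setminus\Ga_1^\sg$. A comparison of weights gives $\g_\al V_1=0$ and $\g_{-\al}V_1\cap V_1=0$. Thus $\g_{-\al}$ preserves $V_1$ exactly when all weights of $V_1$ vanish on $\al^\vee$, that is, when $\al\in\Upsilon_1^\sg$. The stabilizer is therefore $P^+_{A_1^\sg}$. It acts on $\mathbb P(V_1)$ through a faithful action of the adjoint group of $\m_{\Ga_1^\sg}$.

The kernel of $\Theta_\sg$ is the orthogonal complement of $V_2$ for the contravariant form. So its stabilizer is $P^-_{A_2^\sg}$, with the analogous action on $\mathbb P(V/\ker\Theta_\sg)$. Together with \eqref{Theta}, this shows that the stabilizer of the line $\C\Theta_\sg$ in $D$ is $R_\sg$.

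If $\sg$ is common, then $\Theta'_\sg=\Theta_\sg$, and \eqref{transport} means that $x\in R_\sg$. It remains to show that \eqref{transport} forces $\sg$ to be common. It implies $x_1V_1=V_1'$. Conjugate standard parabolic subgroups are equal and self-normalizing, so $x_1$ preserves $V_1$ and $V_1=V_1'$. In the same way $V_2=V_2'$. Hence the sets $\Ga_i^\sg$ are the same for both triples. By \eqref{Theta} and \eqref{transport}, the automorphism $\theta^{-1}\theta'$ of $\m_{\Ga_1^\sg}$ is inner. It permutes the Chevalley generators, so it is trivial.
\end{proof}

Suppose that $\sg$ is common, $v\in\cV$, and $v_i\in W_{\Upsilon_i^\sg}$ for $i=1,2$. Then $\Ga_1^\sg$ is a union of components of $I_v$. So $M_{\Ga_1^\sg}$ is a direct factor of $M_I$, and $\vartheta$ is trivial on it.

\begin{definition}\label{J}
Let $J(v,\cC)$ be the set of common strings $\sg$ such that $v_i\in W_{\Upsilon_i^\sg}$ for $i=1,2$, and the projection of $\cC$ to $M_{\Ga_1^\sg}$ is a central element.
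\end{definition}

\begin{corollary}\label{avoid2}
The set $\mu(\cO(v,\cC,h))$ misses $Y_\sg$ if and only if $\sg\in J(v,\cC)$.
\end{corollary}

\begin{proof}
Let $\sg$ be common, and take $x$ as in \eqref{point}. If $x\in R_\sg$, then $v_i\in W_{\Ga_i^\sg}\times W_{\Upsilon_i^\sg}$. The definition of $\cV$ forces the first components to be trivial. When they are trivial, $\dot v$ and $\e(h)$ lie in $R_\sg$. Finally, $(m,e)\in R_\sg$ exactly when the projection of $m$ to $M_{\Ga_1^\sg}$ is central.
\end{proof}

\section{Symplectic leaves of $G$}

\subsection{Main result}
Given $v$ and $\cC$, write $J=J(v,\cC)$ and $\Ga^J=\bigcup_{\sg\in J}\Ga_1^\sg$. Put
\[
\La^J=\{\nu\in\La^2\mid\al(\nu_1)=(\tau\al)(\nu_2)\text{ for }\al\in\Ga^J\}
\]
and
\begin{equation}\label{Pi}
\Pi(v,\cC)=\La\Big/\Big(Q(J)+\{\nu_1-\nu_2\mid\nu\in\La^J,\ z_\nu\cC=\cC,\ \nu^c\in\fa_v\}\Big).
\end{equation}

\begin{theorem}\label{main}
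Let $G$ be any connected complex reductive group. Let $r$ and $r'$ be Belavin--Drinfeld $r$-matrices with the same symmetric part, and let $\pi=r^L-(r')^R$.

Every double coset $\cO(v,\cC,h)$ meets $d(G)$. The group $\Pi(v,\cC)$ acts simply transitively on the set of symplectic leaves contained in the intersection, the class of $\eta\in\La$ acting as right translation by $\e(\eta_+)$.

Thus the symplectic leaves of $G$ are classified by an element $v\in\cV$, an orbit $\La^2(\cC,h)$ in $\cP_v$, and an element of $\Pi(v,\cC)$. The codimension in $G$ of such a leaf is given by \eqref{codim}.
\end{theorem}

\begin{proof}
Let $\cO=\cO(v,\cC,h)$ and $\cO^\circ=\cO\cap\mu^{-1}(\Omega)$. By Lemma~\ref{sts}, $\cO^\circ$ is the complement of a proper analytic subset of the connected complex manifold $\cO$. So it is connected, and $\pi_1(\cO^\circ)\to\pi_1(\cO)$ is onto. The map $\mu:\cO^\circ\to\Omega$ is $R$-equivariant with homogeneous base, hence a fiber bundle. Its fiber over $e$ is nonempty, and the components of this fiber are the leaves in question. They are permuted simply transitively by the abelian group
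\[
\Pi=\pi_1(\Omega)/\mu_*\pi_1(\cO^\circ).
\]
The loop $\e(t\eta)$, $0\le t\le1$, lifts to the path $d(g)\,\e(t\eta_+,t\eta_-)$, which ends at $d(g\,\e(\eta_+))$. So the action is as stated. It remains to compute $\Pi$.

Let $\sg\notin J$. By Corollary~\ref{avoid2} the open set $\mu(\cO)$ meets $Y_\sg$, so it contains a general point of $Y_\sg$. The submersion $\mu|_\cO$ has a section near this point. Hence a small loop around $Y_\sg$ lifts to a loop in $\cO^\circ$. Therefore $\mu_*\pi_1(\cO^\circ)$ contains the kernel of $\pi_1(\Omega)\to\pi_1(\Omega_J)$. On the other hand $\mu(\cO)\subset\Omega_J$. Using Propositions \ref{cosets} and \ref{pi1} we get
\begin{equation}\label{step}
\Pi=\pi_1(\Omega_J)/\mu_*\pi_1(\cO)=\big(\La/Q(J)\big)\big/\mu_*\pi_1(\cO_v).
\end{equation}

Let $K$ be the identity component of $D_v\cap\bigcap_{\sg\in J}R_\sg$, and take $x$ as in \eqref{point}. Proposition~\ref{avoid} gives $\cO_v\subset xK$. The Lie algebra of $K$ is obtained from that of $D_v$ by replacing the ideal $\m_{\Ga^J}\oplus\m_{\tau\Ga^J}$ with the graph of $\theta$. So $K$ is reductive, with cocharacter lattice $\La^J$ and coroot lattice $\La^J\cap(Q_I\oplus Q_{\tau I})$. In particular $\pi_1(K)\to\pi_1(D_v)$ is injective. By part 3 of Proposition~\ref{cosets}, the image of $\pi_1(\cO_v)$ in $\pi_1(xK)$ therefore consists of the classes of the loops
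\[
x\,\e(t\nu),\qquad \nu\in\La^J,\quad z_\nu\cC=\cC,\quad \nu^c\in\fa_v .
\]
The group $K$ preserves $\Omega_J$, so $\mu(xK)\subset\Omega_J$. The image of the above loop is $\mu(x)\cdot\e(t\nu)$. Moving $\mu(x)$ to $e$ inside $\Omega_J$ deforms it to $e\cdot\e(t\nu)=\e(t(\nu_1-\nu_2))$. Hence \eqref{step} equals \eqref{Pi}.

The assertion on codimensions follows from Lemma~\ref{sts}.
\end{proof}

Since $Q(\emptyset)=Q_\Ga$, we obtain:

\begin{corollary}\label{connected}
If $J(v,\cC)=\emptyset$, then $\Pi(v,\cC)$ is a quotient of $\pi_1(G)$. If moreover $G$ is semisimple and simply connected, then $\cO(v,\cC,h)\cap d(G)$ is a single leaf.
\end{corollary}

\subsection{Examples and an application}
For an element of $W$ or $W^2$, let $\supp$ denote the set of simple roots whose reflections occur in its reduced words.

\begin{example}\label{trivial}
Suppose that both triples are trivial. Then $\cV=W^2$, the groups $M_I$ are trivial, and $\fa_v=\ft+v^{-1}\ft'$. The strings are single roots, and $J$ is the complement of $A=\supp v$. Hence
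\[
\Pi(v)=\La\big/\big(Q_A+\{\nu_1-\nu_2\mid\nu\in\La^2\cap\fa_v\}\big).
\]
This group can be infinite when $\ft$ is irrational. For the standard structure $\ft=\ft'$ is the antidiagonal, so
\[
\fa_v=\{(h_1,h_2)\mid h_1+h_2\in(v_1^{-1}-v_2^{-1})\h\},\quad
\Pi(v)=\La\big/\big(Q_A+2\La+(\La\cap(v_1^{-1}-v_2^{-1})\h)\big).
\]
If $\La=Q_\Ga$, this is $(\Z/2)^{|\Ga\setminus A|}$, in agreement with \cite[Corollary 2.5]{KZ}. For $PGL(2)$ and $v=(w_0,w_0)$ it has order two, although $J$ is empty.
\end{example}

\begin{example}
For the Cremmer--Gervais structure on $SL(n+1)$ we have $r=r'$ and $\tau\al_j=\al_{j+1}$, and $\ft$ is the graph of the cyclic shift $c$ of the diagonal entries. There is one string, and both sets $\Upsilon^\sg_i$ are empty. So $J\ne\emptyset$ only if $v=(e,e)$ and $\cC$ is central. In that case the leaves are points, and $\Pi=\La/(1-c)\La\cong\Z/(n+1)\cong\Sigma$. Every other double coset contains exactly one leaf. Thus each leaf of positive dimension covers its image in $SL(n+1)/\Sigma$ with degree $n+1$. Note that for $n\ge2$ the number of leaves depends on $\cC$ and not only on $v$.
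\end{example}

We add an application that needs only Sections 1 and 2 and the fact that every double coset meets $d(G)$. Let $H_\tau\subset H$ be the subtorus whose Lie algebra $\h_\tau$ is given by $\al=\tau\al$, $\al\in\Ga_1$. The torus $H_{\tau'}\times H_\tau$ acts on $(G,\pi)$ by left and right translations. Write $A^*=-w_0A$. As in \cite{GSV}, the pair of triples is \emph{aperiodic} if no nonempty $A\subset\Ga_1$ satisfies $A^*\subset\Ga_1'$ and $\tau'(A^*)=(\tau A)^*$. The following equivalence is stated as an expectation in the introduction of \cite{LV}.

\begin{corollary}
The torus $H_{\tau'}\times H_\tau$ has an open orbit of symplectic leaves in $G$ if and only if the pair of triples is aperiodic.
\end{corollary}

\begin{proof}
We have $\mathrm{Lie}(\hat R)=\g^r+d(\h_\tau)$, and all double cosets meet $d(G)$ transversally. So there is an open orbit of leaves exactly when $\hat E$ has an open orbit in $D$. The proof of \eqref{codim} also gives the codimensions of the $\hat E$-orbits, with $\hat\ft,\hat\ft'$ in place of $\ft,\ft'$.

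The term $\delta(v)$ vanishes only for $v_i=w_0w_{\Ga_i}$. For this $v$, the set $-w_{\Ga_1}I_v$ is the largest $A$ with $\tau'(A^*)=(\tau A)^*$. If $I_v\neq\emptyset$, no twisted class is open, because every automorphism of a nonzero semisimple Lie algebra fixes a nonzero vector. Let $I_v=\emptyset$. A linear form vanishing on $\hat\ft+v^{-1}\hat\ft'$ is of the form $(\beta,-\tau\beta)$, with $\beta\in\C\Ga_1$, $v_1\beta\in\C\Ga_1'$ and $\tau'v_1\beta=v_2\tau\beta$. Since $v_i\Ga_i\subset\Ga$, the simple roots occurring in $\beta$ lie in $I_v$. Hence $\beta=0$, and the orbit is open.
\end{proof}

\section{Closures of symplectic leaves}

\subsection{The cone of a Bruhat interval}
Label a covering relation $ws_\beta\lessdot w$ of the Bruhat order by the root $\beta\in\Delta_+$. For $v\le w$ in $W$ define a cone in $\La\otimes\R$ by
\[
\cK(v,w)=\sum_{v\le ws_\beta\lessdot w}\R_{\ge0}\,\beta^\vee .
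\]
Tori generated by the coroots along Bruhat chains appear in \cite{NT}. In the complex group the signs of the coefficients matter as well.

We use a theorem of Dyer \cite{D}. Let $\la$ be a real weight for which the numbers $p(\beta)=\la(\beta^\vee)/\rho(\beta^\vee)$, $\beta\in\Delta_+$, are distinct. They define a reflection order. Then each interval $[v,w]$ with $v<w$ has exactly one maximal chain along which $p$ decreases from bottom to top. Its top label has the least value of $p$ among all $\beta$ with $v\le ws_\beta\lessdot w$. (The last statement is Dyer's lexicographic property for the interval $[w_0w,w_0v]$.)

\begin{lemma}\label{cone}
Let $s=s_\al$ be a simple reflection, let $sv<v\le u<su$, and put $\gamma=u^{-1}\al$. Then
\[
\cK(sv,u)\subset\cK(v,u)-\R_{\ge0}\gamma^\vee .
\]
\end{lemma}

\begin{proof}
Consider the real weights $\la$ that are positive on the generators of $\cK(v,u)$ and on $-\gamma^\vee$. They form an open set, which contains $-u^{-1}\rho$. So the generic ones are dense in the dual of the right hand side, and it suffices to show that they are positive on the generators of $\cK(sv,u)$.

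Fix such a $\la$. Let $v=u_0\lessdot\dots\lessdot u_k=u$ be Dyer's chain, with labels $\beta_1,\dots,\beta_k$. The numbers $p_j=p(\beta_j)$ satisfy $p_1>\dots>p_k>0$. Put $p_0=\infty$, $p_{k+1}=0$, and
\[
\phi(p)=(\la-p\rho)(u_j^{-1}\al^\vee)\qquad\text{for }p_{j+1}\le p\le p_j .
\]
This function is well defined and continuous, because $\la-p_j\rho$ vanishes on $\beta_j^\vee$. For $1\le j\le k$ we have $\phi(p_j)=0$ if and only if $u_j=su_{j-1}$. Moreover $\phi(0)<0$, and $\phi(p)>0$ for large $p$ because $sv<v$.

Let $p^*$ be the largest zero of $\phi$, and choose $j$ with $p_{j+1}\le p^*<p_j$. The slope of $\phi$ on this segment is positive. So $\beta^*=-u_j^{-1}\al$ is a positive root, $su_j<u_j$, and $p(\beta^*)=p^*$. It follows that $j<k$ and that $u_{j+1}\neq su_j$, whence $p^*>p_{j+1}$. For $i\le j$ we have $u_i\ne su_{i-1}$, and therefore $su_{i-1}<su_i$. The chain
\[
sv=su_0<\dots<su_j<u_j<\dots<u_k=u
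\]
has $k+1$ steps, so it is maximal. Its labels are $\beta_1,\dots,\beta_j,\beta^*,\beta_{j+1},\dots,\beta_k$. Thus it is Dyer's chain for $[sv,u]$, and every generator $\beta^\vee$ of $\cK(sv,u)$ satisfies $p(\beta)\ge p_k>0$.
\end{proof}

\subsection{The topology of $N_+\backslash G/N_+$}
Let $\cK\subset\La\otimes\R$ be a polyhedral cone with generators $\xi_1,\dots,\xi_l$. We say that a sequence $k_n\in\h$ \emph{escapes along} $\cK$ if
\[
k_n=\sum_jc_{jn}\xi_j\quad\text{with } c_{jn}\in\C \text{ and }\im c_{jn}\to+\infty\text{ for all }j .
\]
An equivalent condition is that $k_n\in\C\cK$ and $\im\la(k_n)\to+\infty$ for each real form $\la$ that is nonnegative and not identically zero on $\cK$. Indeed, if this holds for the finitely many forms that define the facets, then $\im k_n-b_n\sum\xi_j\in\cK$ for a suitable sequence $b_n\to\infty$. In particular the notion does not depend on the generators.

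\begin{theorem}\label{NGN}
Let $G$ be semisimple and simply connected, let $v\le w$ in $W$, and let $t,t_n\in H$. There exist elements $g_n\in N_+\bar wt_nN_+$ converging to $\bar vt$ if and only if
\[
t_n=t\,\e(\varepsilon_n+k_n),\qquad\text{where $\varepsilon_n\to0$ and $k_n$ escapes along }\cK(v,w).
\]
\end{theorem}

\begin{proof}
By a right translation we may assume that $t=e$. Let $\cS(v,w)$ be the set of sequences $(t_n)$ for which the $g_n$ exist. It is stable under multiplication by sequences tending to $e$. A sequence belongs to it as soon as each of its subsequences has a subsequence that does. Put $\cK=\cK(v,w)$.

\emph{Step 1: invariant functions.} The union $X$ of the cells $B_+uB_+$, $v\le u\le w$, is open in the closure of $B_+wB_+$. It is normal, since Schubert varieties are normal. For an integral weight $\la$ let $F_\la$ be the rational function on $X$ that equals $a^\la$ on $N_+\bar waN_+$, $a\in H$. By Chevalley's formula its divisor is
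\[
\sum_{v\le ws_\beta\lessdot w}\la(\beta^\vee)\,\big[\,\overline{B_+ws_\beta B_+}\,\big].
\]
(For both facts see \cite{Br}.) So if $\la\ge0$ on $\cK$, then $F_\la$ is regular on $X$, and
\begin{equation}\label{limit}
t_n^\la\to F_\la(\bar v)\qquad\text{for all }(t_n)\in\cS(v,w).
\end{equation}
If in addition $\la\ne0$ on $\cK$, then $F_\la(\bar v)=0$, since each of these divisors contains $\bar v$. From \eqref{limit} we get, for real $\xi$,
\begin{equation}\label{incone}
(\e(in\xi))_n\in\cS(v,w)\ \Longrightarrow\ \xi\in\cK .
\end{equation}

\emph{Step 2: sufficiency.} We show by induction on $l(w)$ that $(\e(k_n))\in\cS(v,w)$ whenever $k_n$ escapes along $\cK$. The case $w=e$ is trivial. Write $w=su>u$ with $s=s_\al$ simple, and put $\gamma=u^{-1}\al$, the label of $u\lessdot w$. For $z\ne0$ we have $y_\al(z)\in N_+\bar s\,\al^\vee(z)N_+$. Hence left multiplication by $y_\al(z)$ maps $N_+\bar uaN_+$ into $N_+\bar w\,\gamma^\vee(z)aN_+$. Left multiplication by $\bar s$ maps it into $N_+\bar waN_+$. If $sv<v$, then $\bar s\,\overline{sv}=\bar v$ and $y_\al(z)\bar v\in\bar vN_+$. This gives three rules.
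\begin{itemize}
\item[(a)] If $v\le u$, $(t_n)\in\cS(v,u)$ and $\im c_n\to+\infty$, then $(t_n\e(c_n\gamma^\vee))\in\cS(v,w)$.
\item[(b)] If $sv<v$, then in (a) it is enough that $\im c_n$ be bounded below.
\item[(c)] If $sv<v$, then $\cS(sv,u)\subset\cS(v,w)$.
\end{itemize}
Let $v^-=\min(v,sv)$. If $v\le x\lessdot w$ and $x\ne u$, the lifting property of the Bruhat order gives $v^-\le sx\lessdot u$, with the same label. Therefore
\begin{equation}\label{lift}
\cK\subset\cK(v^-,u)+\R_{\ge0}\gamma^\vee,
\end{equation}
and the last summand can be omitted if $v\not\le u$.

Suppose that $sv>v$, so that $v\le u$. By (a) and induction, the claim holds for sequences escaping along the right hand side of \eqref{lift}. By \eqref{incone} that cone equals $\cK$, and we are done.

Now suppose that $sv<v$, and put $\cK_1=\cK(sv,u)$. By (c) the claim holds for sequences escaping along $\cK_1$, and $\cK_1\subset\cK$ by \eqref{incone}. If $v\not\le u$, then $\cK=\cK_1$ and we are done again.

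There remains the case $sv<v\le u$, in which $\cK=\cK_1+\R_{\ge0}\gamma^\vee$. Put $\cK_0=\cK(v,u)$. Write $k_n=k_n'+c_n\gamma^\vee$, where $k'_n$ escapes along $\cK_1$ and $\im c_n\to+\infty$. The generators of $\cK_1$ include those of $\cK_0$, and by Lemma~\ref{cone} the others lie in $\cK_0+\R\gamma^\vee$. Hence also
\[
k_n=k_n''+b_n\gamma^\vee,\qquad\text{where $k_n''$ escapes along $\cK_0$}.
\]
If $\im b_n$ is bounded below, rule (b) applies. After passing to a subsequence we may thus assume that $\im b_n\to-\infty$. Then $b_n\ne c_n$ for large $n$, so $\gamma^\vee$ and $k_n$ lie in $\C\cK_1$. Let $\la$ be nonnegative and not identically zero on $\cK_1$. If $\la(\gamma^\vee)\ge0$, the first expression for $k_n$ shows that $\im\la(k_n)\to+\infty$. If $\la(\gamma^\vee)<0$, the second one does. So $k_n$ escapes along $\cK_1$, and rule (c) applies.

\emph{Step 3: necessity.} If $\la$ vanishes on $\cK$, then Step 2 and \eqref{limit} give $F_\la(\bar v)=1$. So a sequence $(t_n)\in\cS(v,w)$ tends to $e$ modulo the subtorus $\e(\C\cK)$. We can then write $t_n=\e(\varepsilon_n+k_n)$ with $\varepsilon_n\to0$ and $k_n\in\C\cK$. If an integral weight $\la$ defines a facet of $\cK$, then $t_n^\la\to0$ by Step 1. Hence $k_n$ escapes along $\cK$.
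\end{proof}

\subsection{The space of leaves for trivial triples}
Let $G$ be arbitrary again, and suppose that both triples are trivial. We first put Theorem~\ref{main} in a form that involves no choice of base leaves.

Let $v\in W^2$ and $A=\supp v$. The double Bruhat cell $G^v=B_+v_1B_+\cap B_-v_2B_-$ lies in $L_A$. Let $\tilde L_A$ be the universal cover of $L_A$, and put
\[
\tilde D_A=(\tilde L_A\times\tilde L_A)/d(\pi_1(L_A)),\qquad
\Xi_v=\{\nu\in\La^2\mid\nu_1-\nu_2\in Q_A\}.
\]
The kernel of $\e:\h^2\to\tilde D_A$ is $\Xi_v$, and $d$ lifts to a homomorphism $d_A:L_A\to\tilde D_A$. Let $N_A\subset\tilde D_A$ be the connected lift of $(N_+\times N_-)\cap L_A^2$. The Bruhat decomposition defines a holomorphic map
\[
\kappa:G^v\to\h^2/\Xi_v,\qquad d_A(g)\in N_A\,\dot v\,\e(\kappa(g))\,N_A .
\]
Put $S(v,h)=\kappa^{-1}(h+\fa_v)$.

\begin{proposition}
The symplectic leaves of $G$ are the sets $S(v,h)$, and they are in bijection with the pairs $v\in W^2$, $h\in\h^2/(\fa_v+\Xi_v)$.
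\end{proposition}

\begin{proof}
The double coset of $d(g)$ is given by $v$ and by $\kappa(g)$ modulo $\fa_v+\La^2$. By continuity, each leaf lies in one set $S(v,h)$. The parameters $h$ that belong to a given double coset form a principal homogeneous set under $(\fa_v+\La^2)/(\fa_v+\Xi_v)$. The map $\eta\mapsto(0,\eta)$ identifies the group $\Pi(v)$ of Example~\ref{trivial} with this quotient. Right translation by $\e(\eta_+)$ adds $(\eta_+,\eta_+)\in(0,\eta)+\ft$ to $\kappa$. By Theorem~\ref{main}, the map from leaves to parameters is thus a map of principal homogeneous sets, hence a bijection.
\end{proof}

Give the set of leaves the quotient topology. Hamiltonian flows show that the quotient map is open. So the topology is determined by its convergent sequences, and $S_n\to S$ means that a point of $S$ is a limit of points of the $S_n$. Since $W^2$ is finite, it is enough to consider sequences in one cell $G^w$. For $v\le w$ in $W^2$ (componentwise) put
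\[
\cK(v,w)=\cK(v_1,w_1)\times(-\cK(v_2,w_2)).
\]

\begin{theorem}\label{topology}
Suppose that both triples are trivial. The leaves $S(w,h_n)$ converge to $S(v,h)$ if and only if $v\le w$ and
\[
h_n\in h+\varepsilon_n+k_n+\fa_w+\Xi_w ,
\]
where $\varepsilon_n\to0$ and $k_n$ escapes along $\cK(v,w)$.
\end{theorem}

\begin{proof}
The condition $v\le w$ is clearly necessary. Assume it, and put $A=\supp w$. The connected groups with Lie algebras $\g^{r'}\cap\mathrm{Lie}(L_A^2)$ and $\g^r\cap\mathrm{Lie}(L_A^2)$ act on $\tilde D_A$ from the left and from the right. The orbits are the sets
\[
O(u,k)=N_A\,\dot u\,\e(k+\fa_u)\,N_A,\qquad u\in W_A^2,\ k\in\h^2 .
\]
The map $d_A$ is transversal to them, so it induces a continuous open map from $L_A$ to the orbit space. The preimage of $O(w,h_n)$ is exactly $S(w,h_n)$. The natural homomorphism $\tilde D_{\supp v}\to\tilde D_A$ shows that $S(v,h)$ is mapped into $O(v,h)$. Therefore $S(w,h_n)\to S(v,h)$ if and only if $O(w,h_n)\to O(v,h)$.

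Pass to the covering $\tilde L_A\times\tilde L_A$ of $\tilde D_A$. The last condition then says that $\dot v\,\e(h)$ is a limit of points of $N_A\dot w\,\e(h_n+a_n)N_A$, for some $a_n\in\fa_w+\Xi_w$. The covering group is the product of $M_A\times M_A$ and a vector space. It remains to apply Theorem~\ref{NGN} to $M_A\times M_A$, with the opposite Borel subgroup in the second factor. For that factor the representatives $\bar u$ become $\bar{\bar u}$, and the positive coroots change sign.
\end{proof}

\begin{corollary}\label{closure}
Suppose in addition that $\fa_w$ is spanned by elements of $\La^2$, as it is for the standard structure. Then $S(v,h)$ lies in the closure of $S(w,h')$ if and only if
\begin{enumerate}
\item $v\le w$;
\item $\fa_w$ meets the relative interior of $\cK(v,w)$;
\item $h'-h\in\fa_w+\C\cK(v,w)+\Xi_w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{topology} with $h_n=h'$. Condition 3 is necessary because the subgroup in it is closed. If condition 2 fails, some real form $\la$ vanishes on $\fa_w$ and is positive on the relative interior of the cone. Then $\im\la(k_n)$ would both tend to infinity and stay bounded. Conversely, let $\xi$ be a point as in condition 2, and let $k\in\C\cK(v,w)$ be congruent to $h'-h$ modulo $\fa_w+\Xi_w$. Then we can take $k_n=k+in\xi$ and $\varepsilon_n=0$.
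\end{proof}

\begin{example}
For the standard structure the leaves are locally closed subvarieties, so Corollary~\ref{closure} lists all inclusions between the Poisson primitive ideals of $\C[G]$. Condition 2 asks for points $\xi_i$ in the relative interiors of the cones $\cK(v_i,w_i)$ with
\[
\xi_1-\xi_2\in(w_1^{-1}-w_2^{-1})\h .
\]
The cone $\cK(u,w_0)$ is spanned by the simple coroots $\al^\vee$ with $\al\in\supp(w_0u)$. Hence the closure of a leaf of the open double Bruhat cell meets $G^v$ if and only if $\supp(w_0v_1)=\supp(w_0v_2)$.
\end{example}

\end{document}
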